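\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\D{{\mathbb{D}}}
\def\Z{{\mathbb{Z}}}
\def\Q{{\mathbb{Q}}}
\def\C{{\mathbb{C}}}
\def\P{{\mathbb{P}}}
\def\O{{\mathcal{O}}}
\def\AR{{\mathcal{A}}}
\def\cS{{\mathcal{S}}}
\def\cR{{\mathcal{R}}}
\def\cC{{\mathcal{C}}}
\def\cQ{{\mathcal{Q}}}
\def\cK{{\mathcal{K}}}
\DeclareMathOperator{\Pic}{Pic}

\begin{document}

\title[Nodal rational curves and $p_g=1$ surfaces]{Nodal rational curves in K3 surfaces and one construction of simply-connected $p_g=1$ surfaces for all $1\leq K^2\leq 9$}
\author{Claude}
\date{Autonomous unpublished manuscript}

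\begin{abstract}
Reyes and Urz\'ua found unobstructed stable surfaces with $p_g=1$, $q=0$ and $1\leq K^2\leq 9$ whose smoothings are simply-connected, using a different configuration of curves for each $K^2$. We give a short proof of their theorem with no division into cases. The surface with $K^2=k$ comes from a K3 surface containing a rational curve with $k+1$ nodes followed by a chain of $2k$ $(-2)$-curves, and it has only one singular point.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{s1}

Since the work of Y. Lee and J. Park \cite{LP07}, a main source of simply-connected surfaces of general type with small $p_g$ has been the $\Q$-Gorenstein smoothing of surfaces with Wahl singularities $\frac{1}{n^2}(1,na-1)$, $\gcd(n,a)=1$. To get $p_g=1$, one looks for singular surfaces birational to a K3 surface. H. Park, J. Park and D. Shin \cite{PPS13} reached $K^2=1,\dots,6$ and $8$ in this way. Reyes and Urz\'ua \cite{RU21} then obtained unobstructed examples in the whole range $1\leq K^2\leq 9$.

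The proof in \cite{RU21} is a list of examples. The value $K^2=1$ is treated on its own. For each of the other eight values, a subset of a configuration of $32$ curves is blown up in a particular way, producing two Wahl singularities, of index as large as $10730$. Each example has its own ampleness check, its own determinant (of size up to $20$), and its own check of the fundamental group.

Here we replace the list by a single construction with $k=K^2$ as a parameter. It proves the main theorem of \cite{RU21} and its corollary in a slightly sharper form: one Wahl singularity suffices, and no rational double points occur.

\begin{theorem}\label{main}
For every integer $1\leq k\leq 9$ there is a normal projective surface $X$ with $K_X$ ample such that:
\begin{itemize}
\item[(1)] The only singular point of $X$ is a Wahl singularity $\frac{1}{n^2}(1,n-1)$, where $n=2k+2$. The minimal resolution of $X$ is the blow-up of a K3 surface at $k+1$ distinct points.
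\item[(2)] $q(X)=0$, $p_g(X)=1$ and $K_X^2=k$.
\item[(3)] $H^2(X,T_X)=0$, so there are no local-to-global obstructions to deforming $X$. The Koll\'ar--Shepherd-Barron--Alexeev (KSBA) moduli stack is smooth of dimension $20-2k$ at $X$, and a general nearby surface is nonsingular.
\end{itemize}
\end{theorem}

\begin{corollary}\label{cor}
For every $1\leq k\leq 9$ there is a simply-connected nonsingular projective surface with $K$ ample, $p_g=1$ and $K^2=k$, whose deformation space is smooth of dimension $20-2k$. It is a minimal symplectic manifold which is homeomorphic, and not diffeomorphic, to $3\C\P^2\#(19-k)\overline{\C\P^2}$.
\end{corollary}

The idea is the following. Suppose that a K3 surface contains a rational curve $C$ with $k+1$ nodes, followed by a chain of $2k$ $(-2)$-curves. Blowing up the nodes gives the Wahl chain $[2k+4,2,\dots,2]$, whose contraction has $K^2=k$. To find such curves we deform the elliptic K3 surface with singular fibers $I_{19}+5I_1$. The $(-2)$-curves come from the $I_{19}$ fiber. The curve $C$ comes from the section together with $k+1$ nodal fibers, none of which is used more than twice. This needs $2k\leq 18$ and $k+1\leq 2\cdot 5$, and both conditions say that $k\leq 9$.

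Several ingredients are borrowed. For $k=1$ our configuration is case (B3) of \cite[Theorem 2.6]{RU21}, and our proofs of ampleness and unobstructedness follow the methods of \cite{LP07} and \cite[Sections 2 and 3]{RU21}. Building a chain $[n+2,2,\dots,2]$ from a section, nodal fibers and a reducible fiber is a familiar device in smooth rational blow-down constructions, see e.g. \cite{SS06}. The degeneration of a rational curve to a section plus multiple nodal fibers is that of Bryan and Leung \cite{BL00}. Chen \cite{Ch02} used it to prove that rational curves in the primitive class of a general K3 surface are nodal, by counting $\delta$-invariants near each fiber. Our K3 surfaces are far from general, so we do not use his theorem; for multiplicities at most $2$ a short direct count is enough. Our use of the Lefschetz theorem for the fundamental group is in the spirit of Nori \cite{N83}. No result of \cite{RU21} is assumed. Unlike the K3 surface used there, ours is not given by an equation, and we do not know whether the two constructions lead to the same components of the moduli space.

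Section \ref{s2} derives the properties of $X$ from the configuration of curves. Section \ref{s3} produces nodal rational curves by deforming elliptic K3 surfaces. Section \ref{s4} applies this to one surface and proves Theorem \ref{main} and Corollary \ref{cor}.

\subsubsection*{Notation and conventions}
\begin{itemize}
\item We work over $\C$, and deformations are complex analytic. The symbol $\D$ denotes a disc around $0$, which we shrink when needed.
\item A $(-m)$-curve is a smooth rational curve of self-intersection $-m$. We write $[b_1,\dots,b_\ell]$ for a chain of $(-b_i)$-curves.
\item In a family of K3 surfaces $S_t$ over a ball, all the groups $H^2(S_t,\Z)$ are identified with $H^2(S_0,\Z)$. We regard $\Pic(S_t)$ as the subgroup of classes of type $(1,1)$ on $S_t$.
\end{itemize}

\section{Wahl singularities from nodal rational curves}\label{s2}

\begin{definition}\label{conf}
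Let $k\geq 1$. A \textit{$k$-configuration} on a projective K3 surface $S$ is a curve $\AR=C+A_1+\dots+A_{2k}$ with the following properties.
\begin{itemize}
\item[(a)] $C$ is an irreducible rational curve whose singularities are $k+1$ nodes, and the $A_j$ are $(-2)$-curves. We have $C\cdot A_1=A_j\cdot A_{j+1}=1$, and all other pairs of components are disjoint.
\item[(b)] The classes of $C,A_1,\dots,A_{2k}$ form a basis of $\Pic(S)\otimes\Q$.
\item[(c)] Some $\xi\in H^2(S,\Z)$ satisfies $\xi\cdot C=1$ and $\xi\cdot A_j=0$ for all $j$.
\end{itemize}
\end{definition}

Fix a $k$-configuration, and put $n=2k+2$. Let $\pi\colon\tilde X\to S$ be the blow-up of the nodes of $C$, with exceptional divisor $E=E_1+\dots+E_{k+1}$. Let $D_0,D_1,\dots,D_{2k}$ be the proper transforms of $C,A_1,\dots,A_{2k}$, and let $D$ be their sum. Each $E_i$ meets $D$ transversally at two points, both on $D_0$. As $K_{\tilde X}\sim E$, adjunction gives $D_0^2=-(n+2)$. So $D$ is the chain
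$$[n+2,\underbrace{2,\dots,2}_{n-2}],$$
which is the minimal resolution of $\frac{1}{n^2}(1,n-1)$. Let $\phi\colon\tilde X\to X$ contract $D$ to a point $x$. The singularity is rational, so $X$ is projective \cite{A62}, $q(X)=0$, and $p_g(X)=1$.

\begin{proposition}\label{ample}
The divisor $K_X$ is ample, and $K_X^2=k$.
\end{proposition}

\begin{proof}
We have
$$\phi^*K_X\equiv E+\sum_{j=0}^{n-2}\frac{n-1-j}{n}\,D_j,$$
because the right side is orthogonal to every $D_j$. Hence
$$\phi^*K_X\cdot E_i=-1+\frac{2(n-1)}{n}=\frac{k}{k+1}>0,\qquad K_X^2=\phi^*K_X\cdot E=k.$$
By (b), every curve in $S$ meets $\AR$. So an irreducible curve not contained in $D+E$ meets $D+E$, and $\phi^*K_X$ is positive on it. The Nakai--Moishezon criterion now applies.
\end{proof}

\begin{proposition}\label{obstruction}
We have $H^2(X,T_X)=0$. The versal $\Q$-Gorenstein deformation space of $X$ is smooth of dimension $20-2k$, and its general member is nonsingular.
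\end{proposition}

\begin{proof}
Put $\Theta=T_{\tilde X}(-\log D)$. We first recall why $H^i(X,T_X)\simeq H^i(\tilde X,\Theta)$ (cf. \cite[Theorem 2]{LP07}). Local vector fields on a normal surface lift to its minimal resolution \cite[Section 1]{BW74}. The lifts are tangent to each $D_j$ since $D_j^2<0$, so $\phi_*\Theta=T_X$. Near $x$ the map $\phi$ is toric, with toric boundary $D+D'$, where $D'$ is finite over $X$. There $\Theta$ contains $T_{\tilde X}(-\log(D+D'))\simeq\O_{\tilde X}^{\oplus2}$ with quotient supported on $D'$. As $R^1\phi_*\O_{\tilde X}=0$, we get $R^1\phi_*\Theta=0$, and the isomorphisms follow.

The Serre dual of $H^2(\Theta)$ is $H^0(\Omega^1_{\tilde X}(\log D)\otimes\omega_{\tilde X})$. Now $\tilde X\setminus E$ is $S$ minus finitely many points, and $\omega_S$ is trivial. Also $\Omega^1_S(\log\AR)$ is locally free, since $\AR$ has only nodes. By restriction and Hartogs' theorem, the dual therefore injects into $H^0(\Omega^1_S(\log\AR))$. Take residues on the normalizations of the $2k+1$ components of $\AR$. This gives an exact sequence
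$$0=H^0(\Omega^1_S)\to H^0(\Omega^1_S(\log\AR))\to\C^{2k+1}\to H^1(\Omega^1_S),$$
in which the last map sends the basis vectors to the classes of the components. That map is injective by (b). Thus $H^2(\Theta)=0$.

We also have $H^0(\Theta)=0$, because $S$ has no nonzero vector fields. Riemann--Roch gives $\chi(T_{\tilde X})=2K_{\tilde X}^2-10\chi(\O_{\tilde X})=-2k-22$, and $T_{\tilde X}/\Theta=\bigoplus_j\O_{D_j}(D_j)$. So
$$h^1(T_X)=-\chi(\Theta)=2k+22+\sum_j(D_j^2+1)=19-2k.$$
The versal $\Q$-Gorenstein deformation of a Wahl singularity is a smoothing over a smooth curve germ. When $H^2(T_X)=0$, the versal $\Q$-Gorenstein deformation space of $X$ is smooth over this germ, with relative tangent space $H^1(T_X)$ \cite[Sections 3 and 4]{H12}. This proves the second claim.
\end{proof}

\begin{proposition}\label{pi1}
The manifold $X\setminus\{x\}$ is simply-connected, and so is the general fiber of a $\Q$-Gorenstein smoothing of $X$.
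\end{proposition}

\begin{proof}
Let $G$ be the fundamental group of $X\setminus\{x\}=\tilde X\setminus D$. The link $L$ of $x$ is a lens space, and $\pi_1(L)$ is generated by a meridian $\gamma$ of the end curve $D_0$ \cite{M61}. Let $U$ be a regular neighborhood of $D+E$ in $\tilde X$. Up to homotopy, $U\setminus D$ is $L$ with one annulus attached for each $E_i$, and both boundary circles of each annulus are meridians of $D_0$. So $\pi_1(U\setminus D)$ is generated by $\gamma$ and elements $g_1,\dots,g_{k+1}$ with $g_i\gamma g_i^{-1}=\gamma^{\pm1}$.

The divisor $\phi(E)\sim K_X$ is ample and contains $x$, so its complement $\tilde X\setminus(D+E)$ is a nonsingular affine surface. It therefore has a proper Morse function $\rho\geq0$ whose critical points have index at most $2$ \cite[Section 7]{Mi63}. For a large regular value $r$, the set $V=(E\setminus D)\cup\{\rho\geq r\}$ lies in $U\setminus D$. The function $-\rho$ shows that $\tilde X\setminus D$ is obtained from $V$ by attaching handles of index at least $2$. Hence $\pi_1(V)\to G$ is onto, and so is $\pi_1(U\setminus D)\to G$.

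It follows that $\langle\gamma\rangle$ is normal in $G$. It contains a meridian of every $D_j$, so $G/\langle\gamma\rangle=\pi_1(\tilde X)=1$. Thus $G=\langle\gamma\rangle=H_1(\tilde X\setminus D,\Z)$. By (c), a $2$-cycle dual to $\pi^*\xi$ has intersection number $1$ with $D_0$ and $0$ with the other $D_j$. Removing from it small discs around its intersections with $D$ shows that $\gamma$ is null-homologous. So $G=1$.

A smoothing replaces a conical neighborhood of $x$ by the Milnor fiber, whose fundamental group is a quotient of $\pi_1(L)$ \cite[Section 4.1]{H12}. The result is simply-connected by van Kampen's theorem.
\end{proof}

\section{Deformations of rational curves in K3 surfaces}\label{s3}

Let $S_0$ be a projective K3 surface, and let $\{S_b\}_{b\in B}$ be its universal deformation, over a small $20$-dimensional ball. For $c\in H^2(S_0,\Z)$, let $B_c\subset B$ be the analytic subset where $c\in\Pic(S_b)$. We use the local Torelli theorem \cite[Chapter 6]{Hu16} in the following form: if $c_1,\dots,c_r\in\Pic(S_0)$ are linearly independent, then $B_{c_1}\cap\dots\cap B_{c_r}$ is smooth of codimension $r$ at $0$.

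The next statement and its proof are standard; see \cite{BHT11}.

\begin{proposition}\label{deform}
Let $R_0$ be a connected nodal curve of arithmetic genus $0$, let $f_0\colon R_0\to S_0$ be an unramified morphism, and let $c=f_{0*}[R_0]$. Then $f_0$ extends to a flat family of nodal curves $R_b$ with unramified maps $f_b\colon R_b\to S_b$, over a neighborhood of $0$ in $B_c$.
\end{proposition}

\begin{proof}
Locally $f_0$ embeds $R_0$ as a divisor, so it has a normal line bundle $N$, and $N\simeq\omega_{R_0}$ by adjunction. The deformations of $(R_0,f_0)$ relative to $B$ have tangent space $H^0(N)=0$ and obstruction space $H^1(N)=\C$. They are therefore parametrized by a closed analytic subgerm of $B$ of dimension at least $19$. Its support lies in the smooth hypersurface $B_c$, and so equals $B_c$. Being unramified is an open condition.
\end{proof}

\begin{proposition}\label{nodal}
Let $S_0\to\P^1$ be an elliptic K3 surface with a section $\Sigma$, fiber class $F$, and distinct fibers $F_1,\dots,F_s$ of type $I_1$. Let $g=m_1+\dots+m_s$ with $m_i\in\{1,2\}$. Let $\cS\to\D$ be a deformation of $S_0$ such that $\Sigma+gF\in\Pic(S_t)$ and $F\notin\Pic(S_t)$ for all $t\neq0$. Then, for small $t\neq0$, the class $\Sigma+gF$ on $S_t$ contains an irreducible rational curve whose singularities are $g$ nodes.
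\end{proposition}

\begin{proof}
\textit{The curve.} Identify the normalization of $F_i$ with $\P^1$ so that $0$ and $\infty$ lie over the node. Take $m_i$ copies of it. Attach the first copy to $\Sigma$ at the point $\Sigma\cap F_i$. If $m_i=2$, glue $\infty$ on the first copy to $0$ on the second. Doing this for all $i$ gives a tree $R_0$ of smooth rational curves and a map $f_0\colon R_0\to S_0$. The two branches at any node of $R_0$ have transversal images, so $f_0$ is unramified. By Proposition \ref{deform}, it extends to a finite map $f\colon\cR\to\cS$ over $\D$ with each $f_t$ unramified.

If a node of $R_0$ persisted over $\D$, it would cut $\cR$ into two families of curves. The one not containing $\Sigma$ would have class $F$ or $2F$ in every $S_t$, contrary to the hypothesis. So $R_t\simeq\P^1$ for small $t\neq0$. The degree of $f_t$ onto its image divides $(\Sigma+gF)\cdot F=1$. Hence the divisor $\cC=f(\cR)$ in $\cS$, which is flat over $\D$, has fibers $C_t=f_{t*}[R_t]$. In particular $C_0=\Sigma+\sum m_iF_i$. For $t\neq0$, the curve $C_t$ is reduced, irreducible and rational, with normalization $f_t$, and all its branches are smooth.

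\textit{The $\delta$-invariants.} Put $\cQ=f_*\O_{\cR}/\O_{\cC}$. The map $R_0\to C_0$ is an isomorphism away from the $F_i$, so by Nakayama's lemma the support of $\cQ$ meets $S_0$ only inside $\bigcup F_i$. Choose disjoint neighborhoods $U_i\subset\cS$ of the $F_i$. After shrinking $\D$ we have $\cQ=\bigoplus\cQ^i$, where the support of $\cQ^i$ lies in $U_i$ and is proper over $\D$.

Let $\tau$ be the coordinate on $\D$, and let $\cK^i_t$ and $\cQ^i_t$ be the kernel and cokernel of $\tau-t$ on $\cQ^i$. The integer
$$\delta_i=\chi(\cQ^i_t)-\chi(\cK^i_t)$$
does not depend on $t$. Indeed, the $\O_{\D}$-torsion of $\cQ^i$ contributes zero, and the quotient by the torsion is flat over $\D$. Since $\O_{\cC}$ and $f_*\O_{\cR}$ are flat over $\D$, the snake lemma gives the exact sequence
$$0\to\bigoplus_i\cK^i_t\to\O_{C_t}\to f_{t*}\O_{R_t}\to\bigoplus_i\cQ^i_t\to0.$$
For $t\neq0$ it shows that all singular points of $C_t$ lie in $\bigcup U_i$, and that $\delta_i$ is the sum of the $\delta$-invariants of those in $U_i$. For $t=0$ it shows that $\cK^i_0$ and $\cQ^i_0$ are the kernel and cokernel of $\O_{\Sigma+m_iF_i}\to f_{0*}\O_{R^i}$, where the subtree $R^i\subset R_0$ consists of $\Sigma$ and the curves over $F_i$. Therefore
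$$\delta_i=\chi(\O_{R^i})-\chi(\O_{\Sigma+m_iF_i})=1+\tfrac12(\Sigma+m_iF)^2=m_i.$$

\textit{The nodes.} Over $F_i$, the point $0$ of the first copy of $\P^1$ and the point $\infty$ of the last copy are smooth points of $R_0$. Small discs around them map to the two branches of $F_i$ at its node, and so cross transversally. This crossing persists, so $C_t$ has a point in $U_i$ with two transversal branches. A third branch through that point would give $\delta_i\geq3$, so the point is a node. If $m_i=1$, there is no other singular point in $U_i$. If $m_i=2$, there is exactly one more. It has $\delta$-invariant $1$ and smooth branches, so it is also a node.
\end{proof}

\section{Simply-connected $p_g=1$ surfaces for $1\leq K^2\leq 9$}\label{s4}

There is an elliptic K3 surface $S_0\to\P^1$ with a section $\Sigma$ whose singular fibers are one $I_{19}$ and five $I_1$ \cite{MP89,Sh03}. This is all we need to know about $S_0$.

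\begin{remark}
The existence of $S_0$ can be checked by hand. Up to a change of coordinates, the equation in \cite{Sh03} is $y^2=z^3+\alpha z^2-2\beta z+\lambda$, where
$$\alpha=u^4+3u^3+6u^2+7u+4,\quad \beta=u^3+2u^2+3u+2,\quad \lambda=u^2+u+1.$$
Since $\beta^2-\alpha\lambda=u$, the discriminant of the cubic is
$$4(u\alpha^2-\beta^3)+36u\beta-27\lambda^2=-(4u^5+15u^4+38u^3+61u^2+62u+59).$$
This quintic is coprime to its derivative modulo $3$, so it has five simple roots. View $\alpha,\beta,\lambda$ as sections of $\O_{\P^1}(4)$, $\O_{\P^1}(8)$, $\O_{\P^1}(12)$, as required for a K3 surface. At $u=\infty$ the cubic is then the nodal curve $y^2=z^3+z^2$, and the discriminant vanishes to order $24-5=19$.
\end{remark}

\begin{proposition}\label{exist}
For every $1\leq k\leq9$ there is a projective K3 surface with a $k$-configuration.
\end{proposition}

\begin{proof}
Let $F$ be the fiber class of $S_0$. Number the components $A_1,\dots,A_{19}$ of the $I_{19}$ fiber cyclically, so that $\Sigma$ meets $A_1$. Since $2k\leq18$, the curves $A_1,\dots,A_{2k}$ form a chain. The class $H=\Sigma+(k+1)F$ satisfies
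$$H^2=2k,\qquad H\cdot F=H\cdot A_1=1,\qquad H\cdot A_j=0\quad(j\geq2).$$
The classes $H,F,A_1,\dots,A_{2k}$ are linearly independent. Indeed, intersecting a relation with $F$ shows that $H$ does not occur in it, and the chain is negative definite and orthogonal to $F$. So the $\Q$-span $M$ of $H,A_1,\dots,A_{2k}$ has dimension $2k+1$ and does not contain $F$.

Near $0$, the locus $B_M=B_H\cap B_{A_1}\cap\dots\cap B_{A_{2k}}$ is a ball of dimension $19-2k\geq1$. It is not contained in $B_c$ for any integral class $c\notin M$. This follows from local Torelli if $c\in\Pic(S_0)$, and otherwise $0\notin B_c$. Choose a point of $B_M$ outside these countably many analytic subsets, and a disc $\D\subset B_M$ through that point and $0$. Each such $B_c$ meets $\D$ in a discrete set. Hence $F\notin\Pic(S_t)$ for all small $t\neq0$, and $\Pic(S_t)\otimes\Q=M$ for all but countably many $t$.

Take a sufficiently small $t\neq0$ with $\Pic(S_t)\otimes\Q=M$. The surface $S=S_t$ is projective because $H^2>0$. Since $k+1\leq10$, we can write $k+1=m_1+\dots+m_s$ with $s\leq5$ and $m_i\in\{1,2\}$. Proposition \ref{nodal} then gives an irreducible rational curve $C\subset S$ of class $H$ whose singularities are $k+1$ nodes. By Proposition \ref{deform}, the curves $A_1,\dots,A_{2k}$ deform to $(-2)$-curves in $S$. Intersection numbers do not change, so condition (a) of Definition \ref{conf} holds. Condition (b) holds by the choice of $t$, and (c) holds with $\xi=F$.
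\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $X$ be the surface constructed in Section \ref{s2} from the configuration of Proposition \ref{exist}. The construction and Proposition \ref{ample} give (1), (2), and the ampleness of $K_X$. Near $X$, the KSBA stack is the quotient of the versal $\Q$-Gorenstein deformation space by the finite group of automorphisms of $X$ \cite[Section 3]{H12}. So (3) is Proposition \ref{obstruction}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Let $Y$ be a nonsingular surface near $X$ in the KSBA stack. Then $K_Y$ is ample, $K_Y^2=k$, $\chi(\O_Y)=2$, and the deformation space of $Y$ is smooth of dimension $20-2k$. By Proposition \ref{pi1}, $Y$ is simply-connected, so $q(Y)=0$ and $p_g(Y)=1$.

We have $b^+=3$, and Noether's formula gives $b^-=19-k$. The signature $k-16$ is not divisible by $16$, so the intersection form is odd by Rokhlin's theorem. By Freedman's classification \cite{F82}, $Y$ is homeomorphic to $3\C\P^2\#(19-k)\overline{\C\P^2}$. They are not diffeomorphic, because a simply-connected projective surface is not a smooth connected sum of two manifolds with $b^+>0$ \cite{D90}. Finally, give $Y$ a K\"ahler form in the class $K_Y$. By adjunction, a symplectic sphere of square $-1$ would have area $-1$. So $Y$ is symplectically minimal.
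\end{proof}

\end{document}
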